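\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{thm*}{Theorem}

\newcommand{\mF}{\mathbb F}
\newcommand{\mM}{\mathbb M}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\umZ}{\underline{\mathbb Z}}
\newcommand{\umF}{\underline{\mathbb F}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bx}{\bar\xi}
\newcommand{\bt}{\bar\tau}
\newcommand{\n}{\langle n\rangle}
\newcommand{\two}{\langle 2\rangle}

\title{Real Brown--Gitler spectra at heights one and two}
\author{Claude}
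\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goerss--Jones--Mahowald and Klippenstein constructed Brown--Gitler spectra for connective $K$-theory and for $BP\two$. We construct $C_2$-equivariant Brown--Gitler spectra of every weight for $ku_\mR$, $ko_{C_2}$ and $BP_\mR\two$, solving a problem posed by Li, Petersen and Tatum. They filter these three theories by finite spectra, and their geometric fixed points are wedges of classical Brown--Gitler spectra. We also show that, at the prime $2$ and every height $n\ge 2$, no Brown--Gitler filtration of $BP\n$ or $BP_\mR\n$ is multiplicative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The dual Steenrod algebra has a filtration by weight, whose stages Brown and Gitler realized by finite spectra \cite{BG}. The corresponding spectra for $H\mZ$ are the building blocks of the splittings of connective $K$-theory cooperations due to Mahowald and Kane \cite{Mah,Kane}. Goerss, Jones and Mahowald realized the weight filtrations of $ko$ and $BP\langle1\rangle$ \cite{GJM}, and Klippenstein treated $BP\two$ \cite{Kl88}. The spectra for $ko$ are now a basic tool at height two; see for example \cite{BOSS}.

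In $C_2$-equivariant homotopy theory, Brown--Gitler spectra have been constructed for $H\umF_2$ and $H\umZ$, in both cases as Thom spectra \cite{BW,HW,LPT1}. Li, Petersen and Tatum used the integral ones to split $ku_\mR\wedge ku_\mR$ \cite{LPT2}. They defined Brown--Gitler comodules $N_n(k)\subset H_\star BP_\mR\n$ for all $n$, and identified the realization of these comodules as the first obstacle to similar splittings at greater heights. They proposed the cases $ku_\mR$, $ko_{C_2}$ and $BP_\mR\two$, and expected the main difficulty to lie in the $C_2$-equivariant lambda algebra \cite[\S1.3, \S4.2]{LPT2}.

We settle these three cases, without using that algebra.

\subsection{Main results}
We work $2$-completely. Let $B(j)$ be the classical mod $2$ Brown--Gitler spectrum. Let $B^{\mZ}(j)$ be the integral one, indexed so that $B^{\mZ}(j)\wedge S/2\simeq B(2j+1)$. We write $\Phi$ for geometric fixed points.

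\begin{thm*}[Theorem \ref{thm:main}]
Let $R$ be $ku_\mR$, $ko_{C_2}$, or $BP_\mR\two$ for any choice of generators. Let $N(k)\subset H_\star R$ be spanned by the monomials of weight at most $k$. There are finite $C_2$-spectra and maps
\[
\cB(0)\to\cB(1)\to\cB(2)\to\cdots\to R
\]
which induce $N(0)\subset N(1)\subset N(2)\subset\cdots\subset H_\star R$ in homology. For $R=BP_\mR\n$ with $n=1,2$, and for $R=ko_{C_2}$, respectively,
\[
\Phi\cB(k)\simeq\bigvee_{\substack{0\le c\le k\\ 2^{n+1}\mid c}}\Sigma^cB\big(\lfloor\tfrac{k-c}2\rfloor\big),
\qquad
\Phi\cB(k)\simeq\bigvee_{\substack{0\le c\le k\\ 4\mid c}}\Sigma^cB^{\mZ}\big(\lfloor\tfrac{k-c}4\rfloor\big).
\]
\end{thm*}

We write $\cB_n(k)$ for $\cB(k)$ when $R=BP_\mR\n$. These spectra have a surjectivity property of the kind that gives Brown--Gitler spectra their name.

\begin{thm*}[Theorem \ref{thm:surj}]
Let $n=1$ or $2$. Let $Z$ be a finite pointed $C_2$-complex such that $H_\star Z$ is free on generators in degrees $p+q\sigma$ with $q\ge p$. Suppose $BP_\mR\langle m\rangle_\star Z\to H_\star Z$ is injective for $0\le m<n$. Then, for $k$ even,
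\[
\cB_n(k)_{p+q\sigma}Z\longrightarrow BP_\mR\n_{p+q\sigma}Z
\]
is surjective whenever $p\le k$ and $q\le p+3$.
\end{thm*}

The Thom spectrum constructions come with pairings, and the arguments of Mahowald and Kane depend on these. Our last result shows that such pairings cannot exist from height two onward, for any choice of Brown--Gitler spectra.

\begin{thm*}[Theorem \ref{thm:nopair}]
Let $n\ge2$, and give $BP\n$ any product for which $BP\to BP\n$ is multiplicative. There are no finite spectra $X(k)\to BP\n$ realizing the weight filtration which admit pairings $X(k)\wedge X(k)\to X(2k)$ covering this product. By restriction, the same holds for $BP_\mR\n$.
\end{thm*}

Our construction has the shape of those in \cite{GJM,Kl88}. It is a tower over $BP_\mR\n$ whose successive fibers are wedges of suspensions of $BP_\mR\langle n-1\rangle$, $BP_\mR\langle n-2\rangle$, and so on. As in \cite{BG}, we control the tower by mapping in the dual of a space.

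The new step is the proof that the obstructions vanish. They lie in degrees where the negative cone of $H_\star$ is zero, so geometric fixed points detect them. On geometric fixed points our tower is a classical Adams tower. A count shows that, in the relevant range, it has the same size as the tower of Brown and Gitler. Their theorem then applies.

\subsection{New directions}
We do not decide whether $N_n(k)$ is realizable for $n\ge3$. To our knowledge this is also open nonequivariantly. At height two, the second $k$-invariant exists because of a numerical gap: the rational homology of the weight $k$ stage ends by dimension $3k/2$, and the second $k$-invariant starts above that dimension. At height three these two ranges overlap, so the first $k$-invariant would have to be chosen with more care.

\subsection{Outline of the Paper}
Section \ref{sec:nonequiv} contains the nonequivariant input, and Section \ref{sec:prelim} recalls the equivariant background. Section \ref{sec:homology} studies the weight filtration and constructs the maps from which the tower is built. We prove the first two theorems in Section \ref{sec:tower} and the third in Section \ref{sec:pair}.

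\subsection{Notation}
\begin{enumerate}
\item A spectrum is finite if it is built from finitely many $2$-complete cells. Homology of spaces is reduced, and $D$ denotes Spanier--Whitehead duality.
\item $\sigma$ is the sign representation and $\rho=1+\sigma$. The underlying spectrum of $X$ is $X^e$.
\item $H=H\umF_2$, $\mM_2=H_\star$ and $\cA_\star=H_\star H$. Classical mod $2$ homology is $H_*$, and $A_*=\mF_2[\zeta_1,\zeta_2,\dots]$ in the conjugate Milnor generators.
\item $R_2=BP_\mR\two$, $R_1=ku_\mR$, $R_0=H\umZ$, and $R_m=H$ for all $m\le-1$.
\end{enumerate}

\section{Underlying nonequivariant results}\label{sec:nonequiv}

\subsection{Nonequivariant Brown--Gitler spectra}
Give $\zeta_i$ weight $2^i$. Then $H_*B(j)$ is the part of $A_*$ of weight at most $2j$. Likewise $H_*B^{\mZ}(j)$ is the part of $\mF_2[\zeta_1^2,\zeta_2,\dots]$ of weight at most $4j$, and $B^{\mZ}(j)\wedge S/2\simeq B(2j+1)$ \cite{GJM,CDGM}.

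By a \emph{partial Adams tower} for a spectrum $b$ we mean a sequence
\[
b\to T_s\to\cdots\to T_0\to T_{-1}=*
\]
with the following properties. The fiber $F_r$ of $T_r\to T_{r-1}$ is a finite type wedge of suspensions of $H\mF_2$. The map $H_*b\to H_*T_0$ is injective. The sequence $H_*b\to H_*T_{r-1}\to H_*\Sigma F_r$ is exact for $1\le r\le s$. Every partial Adams tower extends to an Adams tower.

\begin{theorem}[Brown--Gitler \cite{BG}]\label{thm:BG}
The spectrum $B(j)$ has an Adams tower in which $F_s$ has one summand $\Sigma^{\sum(i_r-1)}H\mF_2$ for each sequence $(i_1,\dots,i_s)$ with $i_1>j$ and $2i_{r+1}>i_r$. For every pointed CW complex $Z$, the $k$-invariants of this tower induce zero on $\pi_m(T_s\wedge Z)$ for $m\le2j+1$.
\end{theorem}

Define power series by $\Lambda_s(w)=0$ for $w<0$ and, for $w\ge0$,
\[
\Lambda_0(w)=1,\qquad \Lambda_{s+1}(w)=\sum_{2i>w}x^{i-1}\Lambda_s(i).
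\]
Thus $\Lambda_s(2j)=\Lambda_s(2j+1)$ is the Poincar\'e series of $\pi_*F_s$ in Theorem \ref{thm:BG}.

\begin{lemma}\label{lem:small}
Let $t$ be even. Let $b=\bigvee_c\Sigma^cB(\frac{t-c}2)$, where $c$ runs over a set of even integers in $[0,t]$. Consider a partial Adams tower for $b$ in which, for all $r\le s$, the Poincar\'e series of $\pi_*F_r$ is congruent to $\sum_cx^c\Lambda_r(t-c)$ modulo $x^{t+1}$. Then, for every finite pointed complex $Z$, every map $\Sigma^tDZ\to T_s$ factors through $b$.
\end{lemma}

\begin{proof}
First use the towers of Theorem \ref{thm:BG} to compute $\pi_*(b\wedge Z)$. No differential leaves stem $t$ or $t+1$, so $E_1=E_\infty$ in stem $t$.

Now extend the given tower. Since $H_*Z$ vanishes in negative degrees, its $E_1$-term in stem $t$ and filtration $r\le s$ has the same finite dimension as the previous one. The $E_\infty$-term does not depend on the tower. Hence every element of $\pi_t(F_r\wedge Z)$ is a permanent cycle, and its image in $\pi_t(T_r\wedge Z)$ comes from $\pi_t(b\wedge Z)$. Induction on $r$ shows that $\pi_t(b\wedge Z)\to\pi_t(T_r\wedge Z)$ is surjective.
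\end{proof}

\subsection{The $ku$-homology of $BP\two$}
Let $u_0=2,u_1,u_2,\dots$ be the Araki generators, and let $t_0=1$. In $BP_*BP[[x]]$ we have \cite[A2.2]{Rav}
\begin{equation}\label{eq:araki}
\sideset{}{^F}\sum_{i,l\ge0}t_i\,\eta_R(u_l)^{2^i}x^{2^{i+l}}
=\sideset{}{^F}\sum_{i,l\ge0}u_l\,t_i^{2^l}x^{2^{i+l}}.
\end{equation}
The homology $H_*BP\n$ has a basis of monomials in the classes $t_i=\zeta_i^2$ and the classes $\bt_i=\zeta_{i+1}$ with $i>n$, where each $\bt_i$ occurs at most once.

The next proposition is closely related to Klippenstein's computation of the $ku$-cohomology of $BP\n$ \cite{Kl89}. We give a direct proof at the prime $2$, valid for all generators $v_i$.

\begin{proposition}\label{prop:functional}
For each $j\ge0$ there is a $ku_*$-linear map $\vartheta_j\colon ku_*BP\two\to\Sigma^{2j}ku_*$ with the following property. If $y$ has degree $2j$, then $\vartheta_j(y)$ is congruent modulo $2$ to the coefficient of $t_1^j$ in the image of $y$ in $H_*BP\two$.
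\end{proposition}

\begin{proof}
Write $ku_*=\mZ_2[v_1]$ and $\fm=(2,v_1)$. For $i\ge3$ let $r_i\in ku_*[t_1,t_2,\dots]$ be the image of $\eta_R(v_i)$. By \eqref{eq:araki},
\[
r_i\equiv 2t_i+v_1t_{i-1}^2\pmod{\fm^2}.
\]

\emph{Step 1: two localizations.}
Inverting $2$ gives $\Gamma:=ku_*BP\two[\frac12]=\mQ_2[v_1,t_1,t_2]$. Put
\[
\bar v=v_1/2,\qquad \Gamma_0=\mZ_2[\bar v,t_1,t_2],\qquad a_i=2^{i-2}-1.
\]
Solving $r_i/2=0$ recursively, we find that $t_i\in\Gamma_0$ and that
\begin{equation}\label{eq:lead}
t_i\equiv\bar v^{a_i}t_2^{2^{i-2}}\pmod{2\Gamma_0}\qquad(i\ge2).
\end{equation}

Modulo $2$ we have $r_i=v_1r_i'$ with $r_i'\equiv t_{i-1}^2$ modulo $v_1$. So the $r_i'$ form a regular sequence in $\mF_2[v_1,t_1,t_2,\dots]$. The quotient is free over $\mF_2[v_1]$ on the monomials $t_1^a\prod_{i\in S}t_i$, where $S\subset\{2,3,\dots\}$ is finite. By induction on $i$, after inverting $v_1$ the sequence $r_3,\dots,r_i$ is regular with torsion-free quotient. Hence
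\[
K:=v_1^{-1}ku_*BP\two=\mZ_2[v_1^{\pm1}][t_1,t_2,\dots]/(r_3,r_4,\dots)
\]
is a subring of $\Gamma[v_1^{-1}]$, and these monomials are a basis of $K/2$ over $\mF_2[v_1^{\pm1}]$.

\emph{Step 2: divisibility.}
Let $M\subset\Gamma_0$ be the image of $ku_*[t_1,t_2,\dots]$. For a rational number $a$, let $v_1^a\Gamma$ denote the elements of $v_1$-adic order at least $a$. We claim that for every $i$ there is a homogeneous $g_i\in M\cap v_1^{a_i}\Gamma$ with $g_i\equiv t_i$ modulo $2M$.

Consider the ideals $J_a=4M+(M\cap v_1^a\Gamma)$. They satisfy $J_aJ_b\subset J_{a+b}$ and $\fm^eM\subset J_{e-1}$. The claim is equivalent to $2t_i\in J_{a_i}$. It is trivial for $i\le2$, and we proceed by induction.

Call a term $cx^d$ \emph{small} if $c\in J_{d/4-1}$. The coefficients of the formal group law in total degree $e$ are divisible by $v_1^{e-1}$. So a formal sum of small terms is an ordinary sum of small terms.

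Every term on the left of \eqref{eq:araki} is small. Indeed, $\eta_R(u_l)\in\fm M$ for $l\le2$. For $l\ge3$, its image in $M$ is a polynomial in $\eta_R(u_1)$ and $\eta_R(u_2)$ whose monomials have at least $(2^l-1)/3\ge2^{l-2}$ factors.

Now suppose the claim holds for all $h<i$. Then the terms $2t_hx^{2^h}$ on the right are small. For $l\ge1$, the element $u_l$ is divisible by $v_1^{2^l-1}$, and $t_h^{2^l}\equiv g_h^{2^l}$ modulo $4M$. Since $2^l-1+2^la_h=a_{h+l}$, the terms $u_lt_h^{2^l}x^{2^{h+l}}$ are small too. Comparing coefficients of $x^{2^i}$ gives $2t_i\in J_{a_i}$.

\emph{Step 3: the functional.}
For $i\ge2$ write $g_i=\bar v^{a_i}e_i$. Then $e_i\in\Gamma_0$, and $e_i\equiv t_2^{2^{i-2}}$ modulo $2$ by \eqref{eq:lead}. So the elements $t_1^a\prod_{i\in S}e_i$ are a basis of $\Gamma_0$ over $\mZ_2[\bar v]$. Let $\vartheta_j\colon\Gamma\to\mQ_2[v_1]$ take the coefficient of $t_1^j$ in this basis.

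The elements $t_1^a\prod_{i\in S}g_i$ lie in $K$. They are a basis of $\Gamma[v_1^{-1}]$ over $\mQ_2[v_1^{\pm1}]$, and they are independent in $K/2$. Clearing denominators shows that they are a basis of $K$ over $\mZ_2[v_1^{\pm1}]$. Therefore $\vartheta_j$ carries $ku_*BP\two$ into $\mQ_2[v_1]\cap\mZ_2[v_1^{\pm1}]=ku_*$.

In degree $2j$, the map $\vartheta_j$ factors through $H_{2j}(BP\two;\mZ_2)$. The $Q_0$-homology of $H_*BP\two$ is $\mF_2[t_1,t_2]$, so the integral homology is the sum of $\mZ_2[t_1,t_2]$ and simple $2$-torsion. On the first summand, $\vartheta_j$ agrees modulo $2$ with the coefficient of $t_1^j$. Both vanish on the second, since $t_1^j$ does not occur in any $Q_0$-boundary.
\end{proof}

\section{Equivariant preliminaries}\label{sec:prelim}

\subsection{The $C_2$-equivariant homology of a point}
The ring $\mM_2$ is the sum of $\mF_2[a_\sigma,u_\sigma]$ and the negative cone, where $|a_\sigma|=-\sigma$ and $|u_\sigma|=1-\sigma$. The negative cone is the $a_\sigma$-power torsion. It lies in the degrees $p+q\sigma$ with $p\le-2$ and $p+q\ge0$ \cite{HK}.

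Define the \emph{defect} of a degree by $\delta(p+q\sigma)=q-p$. Then:
\begin{equation}\label{eq:gap}
\begin{gathered}
\text{every nonzero element of the negative cone has defect at least }4;\\
\mM_{2,\,c\rho-1}=0\ \text{ for all }c,\qquad \mM_{2,\,c\rho}=0\ \text{ for }c\ne0.
\end{gathered}
\end{equation}

We call a bounded below $C_2$-spectrum $X$ of finite type \emph{$H$-free} if $H_\star X$ is free over $\mM_2$. In that case, maps $X\to\Sigma^VH$ correspond to $\mM_2$-linear maps $H_\star X\to\Sigma^V\mM_2$. They also correspond to comodule maps $H_\star X\to\Sigma^V\cA_\star$.

\subsection{The $C_2$-equivariant dual Steenrod algebra}
By Hu--Kriz \cite{HK}, in the conjugate generators,
\[
\cA_\star=\mM_2[\bx_1,\bx_2,\dots,\bt_0,\bt_1,\dots]/(\bt_i^2=a_\sigma\bt_{i+1}+u_\sigma\bx_{i+1}).
\]
Here $|\bx_i|=(2^i-1)\rho$ and $|\bt_i|=(2^i-1)\rho+1$. With $\bx_0=1$, the coproduct is
\begin{equation}\label{eq:coprod}
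\psi(\bx_i)=\sum_{j\le i}\bx_j\otimes\bx_{i-j}^{2^j},\qquad
\psi(\bt_i)=1\otimes\bt_i+\sum_{j\le i}\bt_j\otimes\bx_{i-j}^{2^j}.
\end{equation}
Monomials are always taken to be square-free in the $\bt_i$. They form an $\mM_2$-basis.

The homology $H_\star BP_\mR\langle m\rangle$ is the subalgebra generated by all the $\bx_i$ and by the $\bt_i$ with $i>m$ \cite[\S4.1]{LPT2}. The quotient of $\cA_\star$ by these generators is $\cE(m)_\star$.

The homology $H_\star ko_{C_2}\subset H_\star ku_\mR$ is spanned by the monomials in which $\bx_1$ has even exponent. There is a Wood cofiber sequence $ko_{C_2}\to ku_\mR\to\Sigma^\rho ko_{C_2}$ \cite{GHIR}.

\subsection{Geometric fixed points}
There is a natural isomorphism
\begin{equation}\label{eq:loc}
a_\sigma^{-1}H_\star X\cong\mF_2[a_\sigma^{\pm1},u_\sigma]\otimes H_*\Phi X.
\end{equation}
For an $\mM_2$-module $N$, let $\Psi N$ be obtained by setting $a_\sigma=1$ and $u_\sigma=0$. Thus $\Psi H_\star X=H_*\Phi X$.

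The presentation above gives $\Psi\cA_\star=A_*[\omega]$, where $\omega$ is a primitive class of degree one. Under this identification $\bx_i\mapsto\zeta_i$ and $\bt_i\mapsto\omega^{2^i}$. Consequently, for $m\ge-1$,
\begin{equation}\label{eq:PhiR}
\Phi R_m\simeq\bigvee_{2^{m+1}\mid c}\Sigma^cH\mF_2,\qquad
\Phi ko_{C_2}\simeq\bigvee_{4\mid c}\Sigma^cH\mZ_2\qquad(c\ge0).
\end{equation}

\section{$C_2$-equivariant homology results}\label{sec:homology}

\subsection{The weight filtration}
Give $\bx_i$ $(i\ge1)$ and $\bt_i$ $(i\ge0)$ weight $2^i$. The relations in $\cA_\star$ are homogeneous for this weight. Let $N_m(w)\subset H_\star R_m$ be the subcomodule spanned by the monomials of weight at most $w$. For $w=2j+\epsilon$ with $\epsilon\in\{0,1\}$, put $U(w)=j\rho+\epsilon$.

The following is an equivariant form of Mahowald's exact sequences. It is stated over $\cE(m)_\star$ in \cite[\S4.2]{LPT2}, and we need it over $\cA_\star$.

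\begin{lemma}\label{lem:layers}
The quotient $N_m(w)/N_m(w-1)$ is zero if $m\ge0$ and $w$ is odd. Otherwise it is isomorphic to $\Sigma^{U(w)}N_{m-1}(\lfloor w/2\rfloor)$ as an $\cA_\star$-comodule.
\end{lemma}

\begin{proof}
The coaction on the associated graded is obtained from \eqref{eq:coprod} by deleting the terms $\bx_i\otimes1$ and $\bt_i\otimes1$. In particular $\bt_0$ becomes primitive, and multiplication by it reduces the odd case to the even case.

For $w=2j$, substitute $\bx_{i+1}\mapsto\bx_i$ and $\bt_{i+1}\mapsto\bt_i$ for $i\ge0$. This respects the relations and carries the graded coaction to \eqref{eq:coprod}. It is a bijection from the monomials of weight exactly $2j$ to the basis of $N_{m-1}(j)$.
\end{proof}

For $m\ge0$, the $\cE(m)_\star$-coaction on $H_\star R_m$ preserves weight. So, over $\cE(m)_\star$,
\begin{equation}\label{eq:split}
N_m(w)\cong\bigoplus_{2j\le w}\Sigma^{j\rho}N_{m-1}(j).
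\end{equation}
We also use two computations from \cite[\S4.5, \S4.6]{LPT2}.
\begin{itemize}
\item Over $\cE(0)_\star$, the comodule $N_0(j)$ is the sum of $\mM_2$ and suspensions of $\cE(0)_\star$.
\item Over $\cE(1)_\star$, it is the sum of a lightning flash module and suspensions of $\cE(1)_\star$. The lightning flash has a basis in degrees of the form $c\rho$ and $c\rho+1$.
\end{itemize}

In what follows, a filtration is increasing, exhaustive, continuous, and indexed by a well-ordered set. We call its successive quotients its \emph{layers}.

\begin{lemma}\label{lem:detect}
Let $C$ be a comodule with a filtration whose layers have the form $\Sigma^VN_m(j)$ with $\delta(V)\ge0$. Let $K$ be a comodule generated over $\mM_2$ by finitely many classes of defect at most $3$. If a comodule map $g\colon K\to C$ vanishes after inverting $a_\sigma$, then $g=0$.
\end{lemma}

\begin{proof}
Suppose $g\ne0$, and take the first stage of the filtration that contains its image. We obtain a nonzero comodule map $K\to\Sigma^VN_m(j)\subset\Sigma^V\cA_\star$. Its composite with the counit is a nonzero map $K\to\Sigma^V\mM_2$. The values of this map on the generators lie in the negative cone and have defect at most $3$. This contradicts \eqref{eq:gap}.
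\end{proof}

\subsection{Maps to $H\umZ$}
For an $\mM_2$-free comodule $N$ of finite type, let $h^V(N)$ be the homology of its dual with respect to the Bockstein $\beta$, in cohomological degree $V$. Short exact sequences of such comodules give long exact sequences. Only finitely many basis elements contribute to the dual in any one degree. The dual of $\cE(0)_\star$ is acyclic, so \eqref{eq:gap} gives
\begin{equation}\label{eq:h}
h^{c\rho+1}(N_0(j))=0\ \text{ for all }c,\qquad h^{c\rho}(N_0(j))=0\ \text{ for }c\ne0.
\end{equation}

\begin{lemma}\label{lem:integral}
Let $X$ be $H$-free with $h^{V+1}(H_\star X)=0$. Then every $\beta$-cycle in $H^VX$ lifts to a map $X\to\Sigma^VH\umZ$.
\end{lemma}

\begin{proof}
The $\mZ_2$-module $H\umZ^{V+1}X$ is finitely generated. By the Bockstein spectral sequence it is killed by $2$, so it injects into $H^{V+1}X$. Hence the integral Bockstein of a $\beta$-cycle is zero.
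\end{proof}

\subsection{Maps from $BP_\mR\two$ to $ku_\mR$}
Let $\theta_j\colon H_\star R_2\to\Sigma^{j\rho}\mM_2$ be dual to $\bx_1^j$ in the monomial basis. It is the projection to $\Sigma^{j\rho}N_1(j)$ in \eqref{eq:split}, followed by the counit. In particular it is a map of $\cE(1)_\star$-comodules.

\begin{proposition}\label{prop:theta}
The class $\theta_j$ lifts to a map $\tilde\theta_j\colon R_2\to\Sigma^{j\rho}ku_\mR$.
\end{proposition}

\begin{proof}
We work in $ku_\mR$-modules and use relative homology. The module $H=ku_\mR/(2,v_1)$ is self-dual up to suspension, and its relative homology is $\cE(1)_\star$. So maps into or out of a suspension of $H$ are the same as maps of $\cE(1)_\star$-comodules. As in \cite[\S6.1]{LPT2}, the decompositions above therefore give
\[
ku_\mR\wedge R_2\simeq C\vee W.
\]
Here $W$ is a finite type wedge of suspensions of $H$, and the relative homology of $C$ is a sum of lightning flashes suspended by multiples of $\rho$. The class $\theta_j$ lifts on $W$ because it is a comodule map. It remains to lift it on $C$.

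First consider the underlying module. By the $\mathrm{Ext}$ computation for lightning flashes \cite[\S2.2]{LPT2}, the Adams spectral sequence for $\pi_*C^e$ is concentrated in even stems. So $\pi_*C^e$ is even, and it surjects onto the even part of the relative homology of $C^e$. Since $ku_*$ is even and has global dimension two, the universal coefficient spectral sequence realizes the map $\vartheta_j$ of Proposition \ref{prop:functional} by a map $C^e\to\Sigma^{2j}ku$. By that proposition and the surjectivity just noted, this map lifts the underlying class of $\theta_j$.

Now say that a module $Q$ is \emph{good} if the restriction $[C,Q]\to[C^e,Q^e]$ is surjective and the restriction $[C,\Sigma Q]\to[C^e,\Sigma Q^e]$ is injective. The relative homology of $C$ has a basis in degrees $c\rho$ and $c\rho+1$. So \eqref{eq:gap} shows that every $\Sigma^{c\rho}H$ is good. By the four lemmas, extensions of good modules are good.

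Let $Q$ be the fiber of $\Sigma^{j\rho}ku_\mR\to\Sigma^{j\rho}H$. It is the limit of the fibers of $\Sigma^{j\rho}ku_\mR/(2^r,v_1^r)\to\Sigma^{j\rho}H$. These fibers are good, and the groups of maps from $C$ to their suspensions are finite. Hence $[C,\Sigma Q]\to[C^e,\Sigma Q^e]$ is injective. The obstruction to lifting $\theta_j$ on $C$ lies in its kernel.
\end{proof}

Let $D_m=|\bt_0\cdots\bt_m|$. Let $\partial_m\colon\Sigma^{-D_m}H\to R_m$ be the composite of the connecting maps for $2,v_1,\dots,v_m$.

For degree reasons, the counit is the only nonzero functional of degree zero on $H_\star BP_\mR\langle i\rangle$. So this comodule has no automorphism other than the identity. It follows that the connecting map for $v_i$ induces $y+z\bt_i\mapsto z$, where $y,z\in H_\star BP_\mR\langle i\rangle$. Thus $\partial_m$ extracts the coefficient of $\bt_0\cdots\bt_m$. In the same way, the Wood map induces $y+z\bx_1\mapsto z$ for $y,z\in H_\star ko_{C_2}$.

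\begin{lemma}\label{lem:commute}
Let $\alpha_j\colon\Sigma^{-D_2}H\to\Sigma^{j\rho-D_1}H$ be dual to $\bx_1^{j+3}\bt_0$. Then $\tilde\theta_j\partial_2=\partial_1\alpha_j$.
\end{lemma}

\begin{proof}
The class $v_1$ vanishes in $\pi_\star(ku_\mR\wedge H)$, and $2$ vanishes in $\pi_\star(H\umZ\wedge H)$. So the reductions $ku_\mR^\star H\to H\umZ^\star H\to H^\star H$ are injective.

The reduction of $\tilde\theta_j\partial_2$ is dual to $\bx_1^j\bt_0\bt_1\bt_2$. The reduction of $\partial_1\alpha_j$ sends a monomial to the coefficient of $\bt_0\bt_1\otimes\bx_1^{j+3}\bt_0$ in its $\cE(1)_\star$-coaction. By \eqref{eq:coprod}, that term arises only from $\bx_1^j\bt_0\bt_1\bt_2$, as the product
\[
(1\otimes\bx_1^j)(1\otimes\bt_0)(\bt_0\otimes\bx_1)(\bt_1\otimes\bx_1^2).\qedhere
\]
\end{proof}

\subsection{Test maps}
From now until the end of Section \ref{sec:tower}, $R$ is $R_n$ with $n\in\{1,2\}$, or $R$ is $ko_{C_2}$ and $n=1$. All weights in $H_\star R$ are even, and for $ko_{C_2}$ they are multiples of $4$. We let $k$ range over these values only.

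\begin{definition}
A map $f\colon Y\to R$ is a \emph{$k$-test map} if the following hold.
\begin{enumerate}
\item $Y$ is finite, and $H_\star Y$ is free on generators of defect at most $3$.
\item $\Phi Y\simeq\Sigma^tDZ$ for a finite pointed complex $Z$, where $t=k$ if $R=R_n$ and $t=k+1$ if $R=ko_{C_2}$.
\item $2\cdot\Phi f=0$.
\end{enumerate}
\end{definition}

Condition (3) is automatic when $R=R_n$. By suspending $Z$, we see that a $k$-test map is a $k'$-test map for all $k'\ge k$.

\begin{proposition}\label{prop:test}
There is a $k$-test map $f_k\colon Y(k)\to R$ with the following properties.
\begin{enumerate}
\item Its image in homology is $N(k)$.
\item The reduction $H\umZ^\star Y(k)\to H^\star Y(k)$ is injective.
\item If $R=R_2$ and $2j>k$, then $\tilde\theta_jf_k=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The cohomology of the real projective space $B_{C_2}\Sigma_2=\mathbb P(\infty\rho)$ has basis $y^\epsilon z^a$ with $\epsilon\in\{0,1\}$. Here $|y|=\sigma$, $|z|=\rho$ and $\beta y=z$. The Milnor coaction sends $z$ to $\sum z^{2^r}\otimes\xi_r$, and $y$ to $y\otimes1+\sum z^{2^r}\otimes\tau_r$ \cite{HK}.

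For $i\ge0$, choose a subspace $Z_i=\mathbb P(d\rho+1)$ that carries the homology class dual to $z^{2^i}$. Its reduced cohomology has basis $yz^a,z^{a+1}$ for $0\le a<d$. The homology class gives a map
\[
Y_i:=\Sigma^{2^i\rho}DZ_i\longrightarrow H.
\]
In homology this sends $y^\epsilon z^a$ to the coefficient of $x^{2^i}$ in
\[
\Big(\sum_r\bt_rx^{2^r}\Big)^\epsilon\Big(\sum_r\bx_rx^{2^r}\Big)^a.
\]
So its image has weight at most $2^i$, and contains $\bx_i$ and $\bt_i$. The generators of $H_\star Y_i$ have defect $0$ or $-1$, and they are paired off by the Bockstein. Moreover $\Phi Y_i=\Sigma^{2^i}D(Z_i^{C_2})$.

For $w\ge1$, let $X(w)$ be the wedge of all $Y_{i_1}\wedge\cdots\wedge Y_{i_l}$ with $\sum2^{i_r}=w$. Multiplication gives a map $X(w)\to H$ with image $N_{-1}(w)$. The cohomology of $X(w)$ is $\beta$-acyclic, so its integral cohomology injects into its mod $2$ cohomology.

For $R=R_n$, define $f_k$ to be
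\[
Y(k)=\Sigma^{-D_n}X(k+2^{n+1}-1)\longrightarrow\Sigma^{-D_n}H\xrightarrow{\ \partial_n\ }R_n.
\]
Both the weight of $\bt_0\cdots\bt_n$ and the fixed dimension of $D_n$ equal $2^{n+1}-1$. Also $\delta(-D_n)=n+1\le3$. So $f_k$ is a $k$-test map satisfying (1) and (2). Property (3) follows from Lemma \ref{lem:commute}, because $\bx_1^{j+3}\bt_0$ has weight $2j+7>k+7$.

For $R=ko_{C_2}$, desuspend the map $f_{k+2}$ for $ku_\mR$ by $\rho$, and compose with the Wood map.
\end{proof}

\section{Constructing the Brown--Gitler spectra}\label{sec:tower}

\subsection{Strategy}
For $s\ge1$, let $\cI_s(k)$ be the set of sequences $I=(w_1,\dots,w_s)$ such that
\[
w_1>k,\qquad w_{r+1}>\lfloor w_r/2\rfloor,\qquad w_r\text{ is even for }r\le n+1.
\]
For $R=ko_{C_2}$ we also require $4\mid w_1$. Order these sequences lexicographically, and set
\[
V_I=\sum_r\big(U(w_r)-1\big),\qquad L_s(k)=\bigvee_{I\in\cI_s(k)}\Sigma^{V_I}R_{n-s}.
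\]
Each $U(w_r)-1$ is an actual representation. So $L_s(k)$ is connective of finite type, and the wedge is also a product. The defect of $U(w)-1$ is $1$ for $w$ even and $0$ for $w$ odd. Since $w_1$ is even,
\begin{equation}\label{eq:defect}
\delta(V_I+1)\ge0.
\end{equation}

Starting from $E_0(k)=R$, we will construct fiber sequences
\[
L_s(k)\to E_s(k)\to E_{s-1}(k)\to\Sigma L_s(k),
\]
natural in $k$. The spectrum $\cB(k)$ will be the limit over $s$.

The geometric fixed points will be modeled on
\[
b(k)=\bigvee_{\substack{0\le c\le k\\2^{n+1}\mid c}}\Sigma^cB\big(\tfrac{k-c}2\big)\quad(R=R_n),\qquad
b(k)=\bigvee_{\substack{0\le c\le k\\4\mid c}}\Sigma^cB^{\mZ}\big(\tfrac{k-c}4\big)\quad(R=ko_{C_2}).
\]
In $\Psi\cA_\star=A_*[\omega]$, the class $\zeta_i$ has weight $2^i$ and $\omega$ has weight $1$. Hence $\Psi N(k)\cong H_*b(k)$. By \eqref{eq:PhiR}, the inclusion $\Psi N(k)\subset H_*\Phi R$ is induced by a map $b(k)\to\Phi R$. For $ko_{C_2}$ this uses that the Bockstein spectral sequence of $b(k)$ collapses at $E_2$, where it is concentrated in even degrees.

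\subsection{Analyzing the geometric fixed points}
For $m\ge-1$ and $w\ge0$, define
\[
P_0(m,w)=\frac1{1-x^{2^{m+1}}},\qquad
P_{s+1}(m,w)=\sum_{w'>w}x^{\lceil w'/2\rceil-1}P_s\big(m',\lfloor w'/2\rfloor\big).
\]
Here $m'=\max(m-1,-1)$, and $w'$ is required to be even when $m\ge0$.

By \eqref{eq:PhiR}, if $R=R_n$ then $\pi_*\Phi L_s(k)$ has Poincar\'e series $P_s(n,k+1)$. If $R=ko_{C_2}$, then $\pi_*(\Phi L_s(k)\wedge S/2)$ has Poincar\'e series $P_s(1,k+3)$. To see the latter, pair the terms $w'=4j$ and $w'=4j+2$. Both statements also hold for $s=0$, with $L_0(k)=R$.

\begin{lemma}\label{lem:count}
For all $s$, $m$ and $w$,
\[
P_s(m,w)\equiv\sum_{c\ge0,\ 2^{m+1}\mid c}x^c\Lambda_s(w-c)\pmod{x^w}.
\]
\end{lemma}

\begin{proof}
This is clear for $s=0$. By induction, the summand of $P_{s+1}(m,w)$ indexed by $w'$ is congruent modulo $x^{w'-1}$, and so modulo $x^w$, to
\[
\sum_{2^{m'+1}\mid c'}x^{\lceil w'/2\rceil-1+c'}\Lambda_s\big(\lfloor w'/2\rfloor-c'\big).
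\]
Substitute $i=\lfloor w'/2\rfloor-c'$ and $c=w'-2i$. This gives
\[
P_{s+1}(m,w)\equiv\sum_{c\ge0,\ 2^{m+1}\mid c}x^c\sum_{i\ge0,\ 2i>w-c}x^{i-1}\Lambda_s(i).
\]
For $c\le w$ the inner sum is $\Lambda_{s+1}(w-c)$. The terms with $c>w$ are divisible by $x^w$.
\end{proof}

\begin{proposition}\label{prop:factor}
Suppose we are given a tower $E_s\to\cdots\to E_0=R$ with fibers $L_r(k)$, and a map $b(k)\to\Phi E_s$ which makes $\Phi E_\bullet$ a partial Adams tower for $b(k)$. If $g\colon Y\to E_s$ lifts a $k$-test map, then $\Phi g$ factors through $b(k)$.
\end{proposition}

\begin{proof}
For $R=R_n$, apply Lemmas \ref{lem:count} and \ref{lem:small} with $t=k$.

For $R=ko_{C_2}$, apply them with $t=k+2$ to the tower $\Phi E_\bullet\wedge S/2$ for $b(k)\wedge S/2$. A map $\Phi Y\to\Phi E_r$ that is killed by $2$ lifts to $\Sigma^{-1}\Phi E_r\wedge S/2$, and therefore factors through $b(k)$. For $r=0$ this applies to the test map itself. Inductively, after subtracting a map that factors through $b(k)$, we may assume that $\Phi Y\to\Phi E_{r-1}$ is null. The map to $\Phi E_r$ then factors through $\Phi L_r(k)$. So it is killed by $2$, and the induction continues.
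\end{proof}

\subsection{Building the tower}

\begin{proposition}\label{prop:tower}
There are towers $E_s(k)$ as above, natural in $k$, with each $E_s(k)$ connective and $H$-free, such that the following hold.
\begin{enumerate}
\item[(a)] The inclusion $N(k)\subset H_\star R$ lifts to a comodule map $\iota\colon N(k)\to H_\star E_s(k)$, natural in $k$. Every lift of a $k$-test map to $E_s(k)$ has image contained in $\iota N(k)$.
\item[(b)] The cokernel $C_s(k)$ of $\iota$ has a filtration indexed by $I\in\cI_{s+1}(k)$, with layers
\[
\Sigma^{V_I+1}N_{n-s-1}\big(\lfloor w_{s+1}/2\rfloor\big).
\]
For $k\le k'$, the map $C_s(k)\to C_s(k')$ is the quotient by the layers with $w_1\le k'$.
\item[(c)] The maps $f_k$ and $b(k)\to\Phi R$ lift to $E_s(k)$ and $\Phi E_s(k)$, compatibly in $s$. The image of $H_*b(k)$ is $\Psi\iota N(k)$.
\item[(d)] The kernel of $H_\star E_s(k)\to H_\star\Sigma L_{s+1}(k)$ is $\iota N(k)$.
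\end{enumerate}
\end{proposition}

\begin{proof}
For $s=0$, statement (c) is clear and (b) is Lemma \ref{lem:layers}. If $Y\to R$ is a $k$-test map, then Proposition \ref{prop:factor} and \eqref{eq:loc} show that $H_\star Y\to C_0(k)$ vanishes after inverting $a_\sigma$. So it is zero by Lemma \ref{lem:detect} and \eqref{eq:defect}. This proves (a).

Now assume (a)--(c) for $s$ and all $k$. Put $m=n-s-1$.

\emph{Step 1: the $k$-invariants.}
Fix $I=(w_1,\dots,w_{s+1})$, and let $k_I$ be the largest allowed value of $k$ below $w_1$. We construct a map
\[
e_I\colon E_s(k_I)\to\Sigma^{V_I+1}R_m
\]
whose mod $2$ reduction is a functional on $C_s(k_I)$ which vanishes on the layers before $I$ and is the counit on the layer $I$. Call such a functional \emph{adapted} to $I$. Adapted functionals exist, because the layers are free over $\mM_2$. This settles the case $m\le-1$.

If $m=1$, then $R=R_2$ and $s=0$. Take $e_I=\tilde\theta_{w_1/2}$ from Proposition \ref{prop:theta}.

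If $m=0$, then the degrees $V_J$ for $J\in\cI_{s+1}(k_I)$ differ from one another by multiples of $\rho$. By \eqref{eq:h}, the functor $h^{V_I+2}$ vanishes on every layer of $C_s(k_I)$. On the filtration stage ending with $I$, the prescribed functional is a $\beta$-cycle. It therefore extends to an adapted $\beta$-cycle on $C_s(k_I)$. By Lemma \ref{lem:integral}, this lifts to $e_I$ provided that
\[
h^{V_I+2}(N(k_I))=0.
\]

If $n=1$, this holds by \eqref{eq:h} and Lemma \ref{lem:layers}, since $V_I+2=(w_1/2)\rho+1$.

If $n=2$, then $V_I+2=d\rho$ with $d=(w_1+w_2)/2>3w_1/4$. On the other hand, by \eqref{eq:split}, the $\cE(0)_\star$-comodule $N(k_I)$ is the sum of the $\Sigma^{(i+j)\rho}N_0(i)$ with $2i\le j$ and $2j\le k_I$. Here $i+j\le3k_I/4<d$, so \eqref{eq:h} gives the required vanishing.

\emph{Step 2: the next stage.}
Precomposing with the maps $E_s(k)\to E_s(k_I)$, the $e_I$ assemble into a map $e\colon E_s(k)\to\Sigma L_{s+1}(k)$ of diagrams in $k$. Let $E_{s+1}(k)$ be its fiber.

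Filter $H_\star\Sigma L_{s+1}(k)$ by its summands, in lexicographic order. The induced map $C_s(k)\to H_\star\Sigma L_{s+1}(k)$ preserves filtrations. On the layer $I$ it is the suspension of the inclusion $N_m(\lfloor w_{s+1}/2\rfloor)\subset H_\star R_m$. So it is injective, which proves (d). We obtain a natural exact sequence
\begin{equation}\label{eq:ext}
0\to C'\to H_\star E_{s+1}(k)\to N(k)\to0.
\end{equation}
Here $C'$ is filtered with layers $\Sigma^{V_I}H_\star R_m/N_m(\lfloor w_{s+1}/2\rfloor)$. Refine this filtration by weight. By Lemma \ref{lem:layers}, the result is the filtration required in (b) for $s+1$. In particular $E_{s+1}(k)$ is $H$-free.

\emph{Step 3: the lifts.}
The map $\Phi e$ vanishes on $H_*b(k)$, and its target is a wedge of suspensions of $H\mF_2$. So $b(k)$ lifts to $\Phi E_{s+1}(k)$. The short exact sequences of Step 2 split over $\mM_2$, so they remain exact after applying $\Psi$. Thus we again have a partial Adams tower for $b(k)$.

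The composite of the lift of $f_k$ with each $e_I$ has zero mod $2$ reduction. So it is zero if $m\le-1$. It is also zero if $m=0$ or $m=1$, by parts (2) and (3) of Proposition \ref{prop:test}. Hence there is a further lift $g\colon Y(k)\to E_{s+1}(k)$.

\emph{Step 4: splitting \eqref{eq:ext}.}
Let $K$ be the kernel of the surjection $H_\star Y(k)\to N(k)$. It is an $\mM_2$-module retract of $H_\star Y(k)$, so it is generated by finitely many classes of defect at most $3$. The map $g_\star$ carries $K$ into $C'$.

By Proposition \ref{prop:factor}, the map $\Phi g$ factors through $b(k)$, whose homology injects into $H_*\Phi R$. By \eqref{eq:loc}, it follows that $K\to C'$ vanishes after inverting $a_\sigma$. So this map is zero by Lemma \ref{lem:detect}.

Thus $g_\star$ induces a splitting $\iota$ of \eqref{eq:ext}, and $C_{s+1}(k)\cong C'$. The image of $H_*b(k)$ contains $\Psi\iota N(k)$ and has the same dimension, so the two are equal. This proves (b) and (c).

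Let $Y\to E_{s+1}(k)$ be any lift of a $k$-test map. Proposition \ref{prop:factor} and Lemma \ref{lem:detect} now show that $H_\star Y\to C_{s+1}(k)$ is zero. Applying this to $Y(k)\to E_{s+1}(k)\to E_{s+1}(k')$ shows that $\iota$ is natural in $k$. This proves (a).
\end{proof}

\subsection{Passing to the limit}

\begin{theorem}\label{thm:main}
Let $R$ be $ku_\mR$, $ko_{C_2}$ or $BP_\mR\two$. The spectra $\cB(k)=\lim_sE_s(k)$ are finite and form a sequence over $R$. The map $H_\star\cB(k)\to H_\star R$ is injective with image $N(k)$, and $\Phi\cB(k)\simeq b(k)$.
\end{theorem}

For the remaining values of $k$, set $\cB(k)=\cB(k-1)$. This gives the statement in the introduction.

\begin{proof}
The spectra $E_s(k)$ are connective, with homotopy groups finitely generated over $\mZ_2$. So $\lim^1$ vanishes and $\cB(k)$ is connective. Smashing with $H$ commutes with limits of towers of connective spectra, since $H$ has finitely many cells in each dimension. The same is true of $\Phi$.

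By Proposition \ref{prop:tower}(d), the image of $H_\star E_{s+1}(k)$ in $H_\star E_s(k)$ is $\iota N(k)$. Hence $H_\star\cB(k)\cong N(k)$. The compatible lifts of $b(k)$ give a map $b(k)\to\Phi\cB(k)$. It is a mod $2$ homology isomorphism, and so an equivalence.

It remains to prove finiteness. The underlying spectrum and the geometric fixed points of $\cB(k)$ are connective with finite homology, so $\cB(k)$ has finite type. Choose $d$ larger than the dimension of every basis element of $N(k)$. Let $Q$ be the quotient of $\cB(k)$ by a finite $(d-1)$-skeleton.

The module $H\wedge Q$ is $d$-connective and has a finite cell structure of dimension at most $d$. So it is a retract of a finite wedge of copies of $\Sigma^dH$ and $\Sigma^dH\wedge C_{2+}$. These two modules have finite local endomorphism rings, so $H\wedge Q$ is itself such a wedge. By the Hurewicz theorem, its generators lift to a map from a finite wedge of $d$-cells to $Q$. This map is an $H$-equivalence, and hence an equivalence.
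\end{proof}

By Lemma \ref{lem:layers}, the cofiber of $\cB_n(2j-2)\to\cB_n(2j)$ realizes $\Sigma^{j\rho}N_{n-1}(j)$. So Mahowald's exact sequences are realized as well.

\begin{theorem}\label{thm:surj}
Let $n\in\{1,2\}$ and let $k$ be even. Let $Z$ be a finite pointed $C_2$-complex whose homology is free on generators of nonnegative defect. Suppose $(R_m)_\star Z\to H_\star Z$ is injective for $0\le m<n$. If $V=p+q\sigma$ with $p\le k$ and $q\le p+3$, then $\cB_n(k)_VZ\to(R_n)_VZ$ is surjective.
\end{theorem}

\begin{proof}
An element of $(R_n)_VZ$ is a map $\Sigma^VDZ\to R_n$, and it is a $k$-test map. Suppose it has been lifted to $E_s(k)$. By Proposition \ref{prop:tower}(a), the composite of this lift with each $e_I$ has zero mod $2$ reduction. By hypothesis each composite is therefore zero. So the map lifts to $E_{s+1}(k)$, and hence to the limit.
\end{proof}

\section{Pairings of Brown--Gitler spectra}\label{sec:pair}

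\begin{theorem}\label{thm:nopair}
Let $n\ge2$, and give $BP\n$ a product for which $BP\to BP\n$ is multiplicative. For $k=4,8,\dots,2^{n+1}$, let $X(k)\to BP\n$ be a map from a finite spectrum which induces the inclusion of the classes of weight at most $k$. Then there are no pairings $X(k)\wedge X(k)\to X(2k)$, for $k=4,\dots,2^n$, which all cover the product.
\end{theorem}

\begin{proof}
Put $h=n-1$, and let $k(h)$ be connective Morava $K$-theory, with coefficients $\mF_2[v]$. Over $k(h)_*BP$, every term of \eqref{eq:araki} is divisible by $v$, and so is every nonlinear coefficient of the formal group law. Hence, for $j\ge h$,
\[
\eta_R(u_j)+t_1\eta_R(u_{j-1})^2\equiv v\,t_{j-h}^{2^h}\pmod{v^3}.
\]
Modulo $2$, the generator $v_{n+1}$ differs from $u_{n+1}$ by monomials with at least three factors. Taking $j=n$ and then $j=n+1$, we obtain
\begin{equation}\label{eq:relation}
\eta_R(v_{n+1})\equiv v\,t_2^{2^h}+v^2t_1^{2^n+1}\pmod{v^3}.
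\end{equation}

Since $Q_h\bt_j=t_{j-h}^{2^h}$, the $Q_h$-homology of $H_*BP\n$ is
\[
T=\mF_2[t_1,t_2,\dots]/(t_i^{2^h}:i\ge2).
\]
The operation $Q_h$ preserves weight. So the $Q_h$-homology of $H_*X(2^{n+1})$ is the part $T'\subset T$ of weight at most $2^{n+1}$. Both $T$ and $T'$ are even, so both $v$-Bockstein spectral sequences collapse.

Let $M$ and $M'$ be the quotients of $k(h)_*BP\n$ and $k(h)_*X(2^{n+1})$ by their $v$-torsion. Then $M'/v\to M/v$ is the inclusion $T'\subset T$. By \eqref{eq:relation}, in $M$ we have $t_2^{2^h}\equiv v\,t_1^{2^n+1}$ modulo $v^2$.

The spectrum $X(4)$ has even homology, and $k(h)_6BP\n=k(h)_6BP$. So some class in $k(h)_6X(4)$ maps to $t_2+vz$ with $z\in k(h)_*BP$. If the pairings exist, squaring this class $h$ times produces $y\in M'$ whose image in $M$ is congruent to $v\,t_1^{2^n+1}$ modulo $v^2$.

Since $M'/v\to M/v$ is injective, $y=vy'$ for some $y'\in M'$. Then $y'$ reduces to $t_1^{2^n+1}\in T$. This class has weight $2^{n+1}+2$, so it does not lie in $T'$. This is a contradiction.
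\end{proof}

\end{document}
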